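\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Optimal sample complexity for interpolation\\ via weighted $\ell_1$ minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rauhut and Ward showed that weighted $\ell_1$ minimization recovers expansions of weighted sparsity $s$ in an orthonormal system of size $N$ from $O(s\log^3(s)\log(N))$ random samples. We replace the logarithmic factor by an explicit function $L$ of the weights. For each weight sequence we construct a system on which no method does better, once the failure probability is at most $1/s$. The upper bound comes from a weighted restricted isometry estimate with $O(\delta^{-2}sL)$ samples. For unit weights this is $O(\delta^{-2}s\log(es)\log(eN/s))$, which sharpens the dependence on $\delta$ in a recent theorem of Burstein, Iosevich and Krause. We then show that a fixed function requires only $O(s\log(esN))$ samples. The reconstruction uses no information on the tail, and its $L_2$ error is within a constant of the best weighted $s$-term error. This removes a factor $\log(s)$ from the best known count even for the discrete Fourier transform in arbitrary dimension.
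\end{abstract}

\section{Introduction}

This paper asks how many point values are needed to approximate a function that is both smooth and sparse. Rauhut and Ward \cite{RW} expressed the two properties through one sequence of weights, which makes basis functions of high order expensive. They proved that weighted $\ell_1$ minimization succeeds with a number of samples linear in the weighted sparsity, up to four logarithmic factors. When each sample is the output of a costly simulation, one would like to know which of these factors are really there.

The answer depends on the weights, and on whether the sampling points have to serve all functions or only one. We obtain three results.

\begin{enumerate}
\item {\bf Uniform interpolation.} We determine, up to universal constants and for each weight sequence, the number of samples required in the main theorem of \cite{RW}.
\item {\bf Approximation of a fixed function.} For a single function, one logarithm is enough. This is below the number of samples at which uniform recovery becomes possible in general.
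\item {\bf Structured random matrices.} We prove the weighted restricted isometry property with dependence $\delta^{-2}$ on the distortion and no further factors of $\log(1/\delta)$.
\end{enumerate}

\subsection{Organization}
Sections 1.2--1.4 contain the notation and the main statements, and Sections 1.5 and 1.6 relate them to the literature. Examples follow in Section 2. In Section 3 we use a weighted relative entropy to build partitions of the discrete cube. These yield a bound for a quadratic Rademacher process in Section 4 and the restricted isometry estimates in Section 5. The interpolation theorems and the lower bound are proved in Section 6.

\subsection{Weighted sparsity and the logarithmic factor}

Let $(\psi_j)_{j\in\Lambda}$ be orthonormal with respect to a probability measure $\nu$, and let $\omega_j\ge\|\psi_j\|_\infty$, so that $\omega_j\ge1$. Following \cite{RW}, put
\[
\omega(S)=\sum_{j\in S}\omega_j^2,\qquad \|x\|_{\omega,1}=\sum_j\omega_j|x_j|,\qquad \|x\|_{\omega,2}=\|x\|_2 .
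\]
We call $x$ weighted $s$-sparse if $\omega(\operatorname{supp}x)\le s$. In that case $\|x\|_{\omega,1}\le\sqrt s\|x\|_2$. For $f=\sum_jx_j\psi_j$ we write $\|f\|_{\omega,1}=\|x\|_{\omega,1}$, which dominates $\|f\|_{L_\infty}$, and
\[
\sigma_s(f)_{\omega,p}=\inf_{\omega(S)\le s}\|x_{S^c}\|_{\omega,p},\qquad p=1,2 .
\]
The points $t_1,\dots,t_m$ are always independent with law $\nu$, and $A=(\psi_j(t_i))_{i,j}$ is the sampling matrix. The letters $C,c,c_0$ denote positive universal constants.

Suppose that $\Lambda=\{1,\dots,N\}$ is ordered so that $\omega_1\le\dots\le\omega_N$, and let $s\ge\omega_N^2$. With $W_j=\omega_1^2+\dots+\omega_j^2$, define
\begin{equation}\label{eq:L}
\alpha_j=\log\frac{es}{\omega_j^2},\qquad \beta_j=\log\Big(e+\frac{W_j}{s}\Big),\qquad L=L(\omega,s)=\max_{1\le j\le N}\alpha_j\beta_j .
\end{equation}
Both factors are at least one. Since $\alpha_j$ is nonincreasing and $\beta_j$ is increasing,
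\begin{equation}\label{eq:Lbounds}
\max\{\alpha_1,\beta_N\}\le L\le\alpha_1\beta_N\le\log(es)\log(e+N).
\end{equation}

\subsection{Interpolation with the optimal number of samples}

\begin{theorem}\label{thm:uniform}
Let $(\psi_j)_{j=1}^N$ be orthonormal, let $\omega_j\ge\|\psi_j\|_\infty$, $s\ge\omega_N^2$ and $\gamma\in(0,1)$, and assume
\begin{equation}\label{eq:m}
m\ge c_0\,s\,\big(L+\log(1/\gamma)\big).
\end{equation}
With probability at least $1-\gamma$, the following is true for every $f=\sum_jx_j\psi_j$, every $\eta\ge0$ and every $y$ with $\|Ax-y\|_2\le\eta$. If $x^\sharp$ solves
\[
\min\|z\|_{\omega,1}\quad\text{subject to}\quad\|Az-y\|_2\le\eta
\]
and $f^\sharp=\sum_jx^\sharp_j\psi_j$, then
\begin{align*}
\|f-f^\sharp\|_{L_\infty}\le\|f-f^\sharp\|_{\omega,1}&\le4\sigma_s(f)_{\omega,1}+6\eta\sqrt{s/m},\\
\|f-f^\sharp\|_{L_2}&\le\sigma_s(f)_{\omega,1}/\sqrt s+3\eta/\sqrt m .
\end{align*}
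\end{theorem}

Exact interpolation is the case $\eta=0$. Theorems 1.1 and 6.1 of \cite{RW} have $\log^3(s)\log(N)$ in place of $L$. Condition \eqref{eq:m} cannot be improved, in the following sense.

\begin{theorem}\label{thm:lower}
Let $1\le\omega_1\le\dots\le\omega_N$ be any weights, let $4\omega_N^2\le s\le W_N$, and let $0<\gamma\le\omega_1^2/s$. There is an orthonormal system with $\|\psi_j\|_\infty\le\omega_j$ and the following property. If
\[
m\le c\,s\,\big(L+\log(1/\gamma)\big),
\]
then with probability greater than $\gamma$ some nonzero weighted $s$-sparse expansion vanishes at all of $t_1,\dots,t_m$.
\end{theorem}

No method can distinguish such an expansion from zero. The expansion depends on the sampling points, however, which leaves room for a better result when $f$ is fixed in advance.

For this result $\Lambda$ may be countably infinite. Assume that $\Lambda_0=\{j:\omega_j^2\le s\}$ has finite size $N\ge1$, and restrict the columns of $A$ to $\Lambda_0$. Given $y=(f(t_i))_{i=1}^m$ and $\lambda>0$, let $z^\lambda$ be any solution of the penalized weighted $\ell_1$ program
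\begin{equation}\label{eq:lasso}
\min_{z\in\C^{\Lambda_0}}\ \frac1{2m}\|Az-y\|_2^2+\lambda\|z\|_{\omega,1}.
\end{equation}
We select $\lambda$ from the data by Lepski's rule \cite{Lep}. Put
\[
\|z\|_*=\max\big\{\|z\|_2/\sqrt s,\ \|z\|_{\omega,1}/s\big\}.
\]
Call $\lambda\in2^{\Z}$ \emph{admissible} if $\|z^\mu-z^{\mu'}\|_*\le16\mu'$ for all $\mu'\ge\mu\ge\lambda$ in $2^{\Z}$. Large values are admissible, since $z^\lambda=0$ for large $\lambda$. Let $x^\sharp=z^\lambda$ for the smallest admissible $\lambda$. If all values are admissible, then $(z^{2^{-n}})_{n\ge0}$ is a Cauchy sequence, and we let $x^\sharp$ be its limit.

\begin{theorem}\label{thm:fixed}
Let $(\psi_j)_{j\in\Lambda}$ be orthonormal with $\omega_j\ge\|\psi_j\|_\infty$. Fix $f=\sum_{j\in\Lambda}x_j\psi_j\in L_2(\nu)$, and assume
\[
m\ge c_0\,s\log(esN).
\]
With probability at least $9/10$, the function $f^\sharp=\sum_{j\in\Lambda_0}x_j^\sharp\psi_j$ just defined satisfies
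\begin{align*}
\|f-f^\sharp\|_{L_\infty}\le\|f-f^\sharp\|_{\omega,1}&\le58\,\sigma_s(f)_{\omega,1},\\
\|f-f^\sharp\|_{L_2}&\le58\min\big\{\sigma_s(f)_{\omega,2},\ \sigma_s(f)_{\omega,1}/\sqrt s\big\}.
\end{align*}
\end{theorem}

We add three comments.
\begin{enumerate}
\item Theorem 1.2 of \cite{RW} needs $s\log^3(s)\log(N)$ samples and an estimate of the tail of $f$, and it gives no bound by $\sigma_s(f)_{\omega,2}$. Its failure probability is smaller than ours. We can reach any failure probability $\gamma$ with $O(\log(2/\gamma))$ repetitions; see Remark \ref{rem:boost}.
\item For $\omega\equiv1$ and $s\le N^{1-c}$ the number of samples has optimal order. Indeed, any randomized linear measurement scheme with such an $\ell_1$ error bound needs order $s\log(N/s)$ measurements \cite{DIPW}.
\item The function $f^\sharp$ need not match the data exactly. We do not know whether the equality-constrained program obeys the same bounds with this few samples.
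\end{enumerate}

\subsection{Weighted restricted isometry property}

Let $\delta_{\omega,s}$ be the supremum of $\big|\frac1m\|Ax\|_2^2-1\big|$ over all weighted $s$-sparse $x$ with $\|x\|_2=1$. This is the weighted restricted isometry (RIP) constant of $A/\sqrt m$ introduced in \cite{RW}.

\begin{theorem}\label{thm:rip}
Let $(\psi_j)_{j=1}^N$ be orthonormal, let $\omega_j\ge\|\psi_j\|_\infty$, $s\ge\omega_N^2$ and $\delta,\gamma\in(0,1)$. If
\[
m\ge C\delta^{-2}s\,\big(L+\log(1/\gamma)\big),
\]
then $\delta_{\omega,s}\le\delta$ with probability at least $1-\gamma$.
\end{theorem}

Theorems \ref{thm:uniform}, \ref{thm:fixed} and \ref{thm:rip} all rest on one more general estimate, Theorem \ref{thm:general}.

\subsection{Related work on restricted isometries}

The RIP for sampled orthonormal systems was established by Cand\`es and Tao \cite{CT} and improved in \cite{RV,CGV,Bou,HR}. At fixed $\delta$, Haviv and Regev \cite{HR} reached $s\log^2(s)\log(N)$ samples. Chkifa, Dexter, Tran and Webster \cite{CDTW} carried that argument over to polynomial approximation. The best bound we know for general systems and weights has order $\delta^{-2}s\log^2(s/\delta)\log(N)$ and is due to Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR}.

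The closest work is that of Burstein, Iosevich and Krause \cite{BIK}. For square matrices with orthogonal columns and unimodular entries, they prove that order
\[
\delta^{-5}s\log(2s/\delta)\log(2eN/s)
\]
random rows suffice. They remark that $\delta^{-5}$ can be lowered to $\delta^{-2}\log(2/\delta)$, and they leave the sharp dependence on $\delta$ open. Thus, for these matrices, unit weights and fixed $\delta$, the order in Theorem \ref{thm:rip} is theirs. What is new here is the exact dependence on the weights and the factor $\delta^{-2}$ without logarithmic loss. The matching lower bound for Walsh matrices is due to B\l asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR}. Theorem \ref{thm:lower} adapts their second moment argument.

Our upper bound also uses earlier ideas. The decomposition by amplitude appears in \cite{Bou,HR}. From \cite{BIK} we take the principle that a single relative entropy should pay for all amplitudes. Where \cite{BIK} counts the corrections made by a descent algorithm, we choose partitions by a variational principle. This step is in the spirit of the entropy increment argument in \cite{Tao} and the interpolation method of \cite{vH}, and our use of the partitions resembles the chaining of information in \cite{AAV}.

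\subsection{Comparison with earlier results for a fixed function}

Cand\`es and Plan \cite{CP} recover a fixed vector from order $s\log(N)$ samples. At that sample size their error bounds for compressible vectors lose a power of a logarithm. Adcock \cite{Adc} gives weighted results of this type, with an $L_2$ bound that lacks the factor $1/\sqrt s$. Theorem \ref{thm:general} is a form of the ``weak RIP'' of \cite{CP}.

Error bounds by $\sigma_s(f)_{\omega,2}$ with $\omega\equiv1$ are the usual goal for sparse Fourier transforms. Indyk and Kapralov \cite{IK} need $O(s\log N)$ samples, with a constant that grows at least exponentially in the dimension. The best count we know that is uniform in the dimension is $O(s\log(s)\log(N))$, due to Nakos, Song and Wang \cite{NSW} and to Cheraghchi and Lyu \cite{CL}. The latter paper asks whether the factor $\log(s)$ can be removed. Theorem \ref{thm:fixed} removes it on every finite abelian group, with a constant approximation factor. This concerns only the number of samples: the algorithm of \cite{CL} runs in sublinear time for small $s$, while ours solves convex programs in $N$ variables.

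\section{Examples}

\subsection{Bounded orthonormal systems}
If $\|\psi_j\|_\infty\le K$, take $\omega_j=K$ and $s=K^2k$. Weighted $s$-sparsity is then ordinary $k$-sparsity, and Theorem \ref{thm:rip} gives the ordinary RIP of order $k$ once
\[
m\ge C\delta^{-2}K^2k\,\big(\log(ek)\log(e+N/k)+\log(1/\gamma)\big).
\]
Neither $K$ nor $\delta$ appears inside a logarithm.

\subsection{Tensorized polynomials and spherical harmonics}
The orthonormal Chebyshev and Legendre polynomials on $[-1,1]^d$ are bounded by the weights $\omega_{\mathbf k}=\prod_{i}(2k_i+1)^{1/2}$. The set $\Lambda_0$ lies in a hyperbolic cross, so $N\le e^2s^{2+\log_2d}$; see \cite[Section 2.2]{RW}. For $s\ge2$ and constant failure probability, it suffices to take
\[
m\ge Cs\log^2(s)\log(2d)\qquad\text{and}\qquad m\ge Cs\log(s)\log(2d)
\]
in Theorems \ref{thm:uniform} and \ref{thm:fixed}, respectively. The count for a fixed function in \cite{RW} is $s\log^4(s)\log(d)$. For the preconditioned spherical harmonics of \cite[Section 2.1]{RW}, $N$ is polynomial in $s$, and Theorem \ref{thm:fixed} lowers $s\log^4(s)$ to $s\log(s)$.

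\subsection{Rapidly growing weights}
Since $W_j/s\le Ne^{1-\alpha_j}$, we have $\beta_j\le2$ whenever $\alpha_j\ge\log(eN)$. Consequently
\[
L\le2\log(es)+2\log^2(eN).
\]
Consider Legendre polynomials in infinitely many variables with $\omega_{\mathbf k}^2=3^{\sum_iik_i}$. The growth of the partition function gives $\log|\Lambda_0|\asymp\sqrt{\log s}$, so $L\asymp\log s$. Uniform recovery on $\Lambda_0$ therefore needs only $O(s\log s)$ samples. A bound of the form $s\log(s)\log(N)$ would give $s\log^{3/2}(s)$.

\section{Weighted relative entropy and optimal partitions}

In this section and the next, $J$ is a finite set and $r\ge0$. For each $j\in J$ we are given a vector $a_j\in[-1,1]^m$ and numbers $\alpha_j\ge1$, $\kappa_j\in(0,1]$, $\pi_j>0$ such that
\begin{equation}\label{eq:col}
\|a_j\|_2^2\le r^2e^{\alpha_j}.
\end{equation}
Let $\Delta=\{z\in[0,\infty)^J:\sum_jz_j\le1\}$. For nonnegative vectors $z,w$ set
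\[
F(z)=\sum_j\kappa_jz_ja_j,\qquad D(z,w)=\sum_j\kappa_j^2\alpha_j\,\phi(z_j,w_j),
\]
where $\phi(z,w)=z\log(z/w)-z+w\ge0$, with $\phi(0,w)=w$ and $\phi(z,0)=\infty$ for $z>0$. Then $F(\Delta)\subset[-1,1]^m$. For $w\in\Delta$ put
\begin{equation}\label{eq:v}
v_i(w)=\sum_jw_ja_j(i)^2e^{-\alpha_j},\qquad\text{so that}\qquad v_i(w)\le e^{-1},\quad\sum_{i=1}^mv_i(w)\le r^2 .
\end{equation}
The first lemma says that it is expensive to move $F_i$ when $v_i$ is small.

\begin{lemma}\label{lem:convex}
If $z,w\in\Delta$ and $v_i(w)>0$, then
\[
\big(F_i(z)-F_i(w)\big)^2\log\frac1{v_i(w)}\le128\,D(z,w).
\]
\end{lemma}

\begin{proof}
For scalars $z,w\ge0$ and $t\ge2$ we have
\[
(z-w)^2\le2\phi(z,w)\,(z/t+e^tw).
\]
If $z\le e^tw$, this follows from Taylor's bound $\phi(z,w)\ge(z-w)^2/(2\max\{z,w\})$. If $z>e^tw$, it follows from $\phi(z,w)\ge(t-1)z\ge tz/2$. By Cauchy--Schwarz, for any $t_j\ge2$,
\[
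\big(F_i(z)-F_i(w)\big)^2\le2D(z,w)\,\Sigma,\qquad\Sigma=\sum_j\frac{a_j(i)^2}{\alpha_j}\Big(\frac{z_j}{t_j}+e^{t_j}w_j\Big).
\]
Let $u=\log(1/v_i(w))$. It suffices to arrange $\Sigma\le64/u$. If $u\le8$, take all $t_j=2$, so that $\Sigma\le\frac12+e^2\le8$. Suppose $u>8$. For indices with $\alpha_j\ge u/4$ take $t_j=2$; these contribute at most $32/u$. For the others take $t_j=u/4$; these contribute at most $4/u+e^{u/2}v_i(w)=4/u+e^{-u/2}\le5/u$.
\end{proof}

Give $\{-1,1\}^m$ the uniform measure. For a partition $\cP$ of this cube, let $H(\cP)=\sum_{U\in\cP}\P(U)\log(1/\P(U))$.

\begin{lemma}\label{lem:part}
Let $Z:\{-1,1\}^m\to\Delta$ satisfy $D(Z,\pi)\le B$. There are successively finer partitions $\cP_0,\cP_1,\dots$ such that the martingale $g^k=\E[F(Z)\mid\cP_k]$ equals $F(Z)$ for large $k$, and
\begin{gather}
\sum_{k\ge0}4^{-k}H(\cP_k)\le CB,\label{eq:budget}\\
\sum_{i=1}^m\P\big(|g_i^{k+1}-g_i^k|>t2^{-k}\big)\le2e^2r^2e^{-256t^2}\qquad(k\ge0,\ t\ge1/16).\label{eq:jump}
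\end{gather}
\end{lemma}

\begin{proof}
Write $Z^{\cP}=\E[Z\mid\cP]$ and $\Psi(\cP)=\E D(Z^{\cP},\pi)$. By convexity, $0\le\Psi\le B$. If $\cP'$ refines $\cP$, then $\E[Z^{\cP'}\mid\cP]=Z^{\cP}$, and expanding $\phi$ gives
\begin{equation}\label{eq:pyth}
\Psi(\cP')-\Psi(\cP)=\E D(Z^{\cP'},Z^{\cP}).
\end{equation}
Let $\cP_{-1}$ be the trivial partition. Among the refinements of $\cP_{k-1}$, let $\cP_k$ maximize
\[
\Psi(\cP)-2^{-15}4^{-k}H(\cP).
\]
Comparison with $\cP_{k-1}$ gives
\[
4^{-k}\big(H(\cP_k)-H(\cP_{k-1})\big)\le2^{15}\big(\Psi(\cP_k)-\Psi(\cP_{k-1})\big).
\]
The left sides sum to $\frac34\sum_k4^{-k}H(\cP_k)$, which proves \eqref{eq:budget}. Comparison with the partition into points gives $\E D(Z,Z^{\cP_k})\le4^{-k}m$. The partitions are eventually constant, so $Z^{\cP_k}=Z$ for large $k$.

To prove \eqref{eq:jump}, fix $i$ and a cell $U\in\cP_k$, and put $w=\E[Z\mid U]$. Let $V$ be the part of $U$ on which $g_i^{k+1}-g_i^k>t2^{-k}$, and let $p=\P(V\mid U)$. We claim that
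\begin{equation}\label{eq:p}
p\le e^2v_i(w)e^{-256t^2}.
\end{equation}
If $v_i(w)=0$, then $F_i(Z)=0$ on $U$, and so $p=0$. We may therefore assume $v_i(w)>0$ and $p>0$. Since $V$ is a union of cells of $\cP_{k+1}$, the vector $w'=\E[Z\mid V]$ satisfies $F_i(w')-F_i(w)>t2^{-k}$.

Split $U$ into $V$ and $U\setminus V$. This raises $H$ by at most $\P(U)\,p\log(e/p)$. By \eqref{eq:pyth}, it raises $\Psi$ by at least $\P(U)\,p\,D(w',w)$. Maximality of $\cP_k$ implies $D(w',w)\le2^{-15}4^{-k}\log(e/p)$, and Lemma \ref{lem:convex} yields
\[
\log\frac ep\ge256t^2\log\frac1{v_i(w)}\ge256t^2+\log\frac1{v_i(w)}-1 .
\]
The last step holds because both factors are at least one. This proves \eqref{eq:p}. Downward jumps are treated in the same way. Sum over $i$ using \eqref{eq:v}, and average over $U$.
\end{proof}

\section{A quadratic Rademacher estimate}

Let $\epsilon=(\epsilon_1,\dots,\epsilon_m)$ be uniform on $\{-1,1\}^m$. We use two standard facts. The first is the contraction principle with an offset \cite{MZ}. If $q$ is $K$-Lipschitz and $b,F_1,\dots,F_m$ are bounded real functions on a set $T$, then for $I\subset\{1,\dots,m\}$,
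\begin{equation}\label{eq:contr}
\E\sup_{z\in T}\Big[b(z)+\sum_{i\in I}\epsilon_iq(F_i(z))\Big]\le\E\sup_{z\in T}\Big[b(z)+K\sum_{i\in I}\epsilon_iF_i(z)\Big].
\end{equation}
For the second, suppose that $X(\epsilon)$ has $\E X\le0$, depends on only $n$ signs, and changes by at most $2a$ when one sign is flipped. The bounded differences inequality \cite{McD} gives $\E e^{\theta X}\le e^{\theta^2a^2n/2}$ for $\theta>0$. For a nonempty event $U$, Jensen's inequality gives $e^{\theta\E[X\mid U]}\le\E e^{\theta X}/\P(U)$. Optimizing $\theta$, we get
\begin{equation}\label{eq:select}
\E[X\mid U]\le a\sqrt{2n\log(1/\P(U))}.
\end{equation}

\begin{proposition}\label{prop:rad}
Let $T\subset\Delta$ be compact with $0\in T$. If $D(z,\pi)\le B$ and $\|F(z)\|_2\le R$ for all $z\in T$, then
\[
\E\sup_{z\in T}\Big|\sum_{i=1}^m\epsilon_iF_i(z)^2\Big|\le C(R+r)\sqrt B .
\]
\end{proposition}

\begin{proof}
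Since $0\in T$, symmetry lets us drop the absolute value at the cost of a factor two. Let $Z=Z(\epsilon)\in T$ attain the resulting supremum, and take $\cP_k$ and $g^k$ from Lemma \ref{lem:part}.

\medskip\noindent\emph{Step 1: amplitude levels.}
For $k\ge0$ let $q_k(t)=\min\{t^2,4^{-k}\}-\min\{t^2,4^{-k-1}\}$. This function takes values in $[0,4^{-k}]$, is $2^{1-k}$-Lipschitz, and vanishes for $|t|\le2^{-k-1}$. Moreover $\sum_kq_k(t)=t^2$ on $[-1,1]$.

Put $b_h=\frac12-\frac14(\frac34)^h$. Let $I_{k,h}$ be the set of $i$ for which $h$ is the least nonnegative integer with $|g_i^{k+h}|>b_h2^{-k}$. This random set is constant on the cells of $\cP_{k+h}$. As $g^n=F(Z)$ for large $n$, each $i$ with $q_k(F_i(Z))\ne0$ belongs to $I_{k,h}$ for exactly one $h$. Hence
\begin{equation}\label{eq:levels}
\sum_i\epsilon_iF_i(Z)^2=\sum_{k,h\ge0}\ \sum_{i\in I_{k,h}}\epsilon_iq_k(F_i(Z)).
\end{equation}
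Define $Q\ge0$ by $Q^2=\sum_{k,h}4^{-k}16^h|I_{k,h}|$. We claim that
\begin{equation}\label{eq:Q}
\E Q^2\le C(R^2+r^2).
\end{equation}
For $h=0$, summing a geometric series gives $\sum_k4^{-k}|I_{k,0}|\le C\sum_i\sup_k|g_i^k|^2$. By Doob's inequality, the expectation of the right side is at most $CR^2$. If $h\ge1$ and $i\in I_{k,h}$, then
\[
|g_i^{k+h}-g_i^{k+h-1}|>(b_h-b_{h-1})2^{-k}=\tfrac1{16}(\tfrac32)^{h-1}\,2^{-(k+h-1)} .
\]
So \eqref{eq:jump} gives $\E|I_{k,h}|\le2e^2r^2\exp(-(9/4)^{h-1})$, and \eqref{eq:Q} follows.

\medskip\noindent\emph{Step 2: a deterministic set of coordinates.}
Put
\[
\tau_j=\frac{\sqrt B}{\kappa_j\sqrt{\alpha_j}},\qquad\rho_j(z)=\kappa_j\Big(\frac{\phi(z_j,\pi_j)}{\tau_j}+\frac{\tau_jz_j}2\Big)\ge0 .
\]
For $z\in T$ we have
\begin{equation}\label{eq:rho}
\sum_j\sqrt{\alpha_j}\,\rho_j(z)=\frac{D(z,\pi)}{\sqrt B}+\frac{\sqrt B}2\sum_jz_j\le\frac32\sqrt B .
\end{equation}
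For a deterministic set $I$ let $n_j(I)=(\sum_{i\in I}a_j(i)^2)^{1/2}$ and
\[
X_{k,I}=\sup_{z\in T}\Big[\sum_{i\in I}\epsilon_iq_k(F_i(z))-2^{1-k}\sum_jn_j(I)\rho_j(z)\Big].
\]
We show that $\E X_{k,I}\le0$. With $\xi_j=\sum_{i\in I}\epsilon_ia_j(i)$, inequality \eqref{eq:contr} gives
\[
\E X_{k,I}\le2^{1-k}\,\E\sup_{z\in T}\sum_j\big(\kappa_jz_j\xi_j-n_j(I)\rho_j(z)\big).
\]
Indices with $n_j(I)=0$ contribute nothing. For the others let $\theta_j=\tau_j\xi_j/n_j(I)-\tau_j^2/2$, so that $\E e^{\theta_j}\le1$. The elementary inequality $z_j\theta_j-\phi(z_j,\pi_j)\le\pi_j(e^{\theta_j}-1)$ reads
\[
\kappa_jz_j\xi_j-n_j(I)\rho_j(z)\le\frac{\kappa_jn_j(I)\pi_j}{\tau_j}\,(e^{\theta_j}-1).
\]
The right side does not depend on $z$ and has nonpositive mean, as required.

\medskip\noindent\emph{Step 3: summation.}
By \eqref{eq:levels} and the definition of $X_{k,I}$,
\begin{equation}\label{eq:two}
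\sum_i\epsilon_iF_i(Z)^2\le\sum_{k,h}X_{k,I_{k,h}}+2\sum_j\rho_j(Z)\sum_{k,h}2^{-k}n_j(I_{k,h}).
\end{equation}
For the first sum, apply \eqref{eq:select} with $a=4^{-k}$ on each cell of $\cP_{k+h}$. Cauchy--Schwarz over the cells gives
\[
\E X_{k,I_{k,h}}\le4^{-k}\big(2\,\E|I_{k,h}|\,H(\cP_{k+h})\big)^{1/2}.
\]
Cauchy--Schwarz over $k,h$, followed by \eqref{eq:budget} and \eqref{eq:Q}, then gives
\[
\sum_{k,h}\E X_{k,I_{k,h}}\le(2\E Q^2)^{1/2}\Big(\sum_h4^{-h}\sum_k4^{-(k+h)}H(\cP_{k+h})\Big)^{1/2}\le C(R+r)\sqrt B .
\]
For the second sum, fix $j$. We use $n_j(I)\le|I|^{1/2}$ when $k\le\alpha_j+h$, and \eqref{eq:col} otherwise. Since $e^{1/2}<2$,
\[
\sum_{k,h}2^{-k}n_j(I_{k,h})\le Q\Big(\sum_h\frac{\alpha_j+h+1}{16^h}\Big)^{1/2}+\sum_h2^{1-\alpha_j-h}\,re^{\alpha_j/2}\le C\sqrt{\alpha_j}\,(Q+r).
\]
By \eqref{eq:rho}, the last term of \eqref{eq:two} is at most $C\sqrt B(Q+r)$. Taking expectations and using \eqref{eq:Q} finishes the proof.
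\end{proof}

\section{Weighted RIP estimates for orthonormal systems}

The next theorem treats vectors that are unrestricted on one fixed set and have small weighted $\ell_1$ norm outside it. Only the outside part pays the factor $L$. Theorem \ref{thm:rip} follows by taking $S=\emptyset$ and $\kappa=1$ and using \eqref{eq:Lbounds}.

\begin{theorem}\label{thm:general}
Let $(\psi_j)_{j=1}^N$ be orthonormal, let $\omega_j\ge\|\psi_j\|_\infty$ and $s\ge\omega_N^2$, and let $\alpha_j,\beta_j,L$ be as in \eqref{eq:L}. Fix a set $S$ with $\omega(S)\le s$, and let $\kappa\in(0,1]$ and $\delta,\gamma\in(0,1)$. If
\[
m\ge C\delta^{-2}s\,\big(\kappa^2L+\alpha_1+\beta_N+\log(1/\gamma)\big),
\]
then with probability at least $1-\gamma$,
\[
\Big|\frac1m\|Ax\|_2^2-\|x\|_2^2\Big|\le\delta\|x\|_2^2\qquad\text{whenever}\quad\|x_{S^c}\|_{\omega,1}\le\kappa\sqrt s\,\|x\|_2 .
\]
\end{theorem}

\begin{proof}
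Let $T_0=\{x:\|x\|_2\le1,\ \|x_{S^c}\|_{\omega,1}\le\kappa\sqrt s\}$. We must bound
\[
Y=\sup_{x\in T_0}\Big|\frac1m\|Ax\|_2^2-\|x\|_2^2\Big|.
\]
Write $p_j=\omega_j^2/s\le1$.

\medskip\noindent\emph{Column norms.}
Let $A_j$ be the $j$th column of $A$ and put $r^2=\max_j\|A_j\|_2^2/s$. The variable $|\psi_j(t_i)|^2/\omega_j^2$ lies in $[0,1]$ and has mean $\omega_j^{-2}$, so its exponential has mean at most $\exp(2\omega_j^{-2})$. For $u\ge0$, Markov's inequality gives
\[
\P\big(\|A_j\|_2^2>(3+u)m\big)\le e^{-(1+u)m/\omega_j^2}\le p_j\,e^{-(1+u)m/s}.
\]
Here we used $e^{-M/p}\le pe^{-M}$ for $M\ge1\ge p$. Since $\sum_jp_j\le e^{\beta_N}\le e^{m/s}$, these probabilities sum to at most $e^{-u}$. Therefore
\begin{equation}\label{eq:r}
\E r^2\le4m/s .
\end{equation}

\medskip\noindent\emph{Passage to the simplex.}
Let $\zeta$ range over $\{\pm1,\pm\mathrm i\}$. Write $x_j=\sum_\zeta\zeta x_{j,\zeta}$, where the $x_{j,\zeta}\ge0$ are the positive and negative parts of the real and imaginary parts of $x_j$. Then $\sum_\zeta x_{j,\zeta}^2=|x_j|^2$ and $\sum_\zeta x_{j,\zeta}\le\sqrt2|x_j|$.

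We apply Section 3 with $J$ the set of pairs $(j,\zeta)$. The parameters of $(j,\zeta)$ are $\alpha_j$ from \eqref{eq:L} and
\[
(\kappa_j,\pi_j)=\begin{cases}(1,\ p_j),&j\in S,\\(\kappa,\ p_je^{-2L/\alpha_j}),&j\notin S.\end{cases}
\]
Further, set
\[
a_{j,\zeta}(i)=\frac{\Re(\zeta\psi_j(t_i))}{\omega_j},\qquad z_{j,\zeta}=\frac{\omega_jx_{j,\zeta}}{3\kappa_j\sqrt s}.
\]
Condition \eqref{eq:col} holds, because $\|a_{j,\zeta}\|_2^2\le r^2s/\omega_j^2\le r^2e^{\alpha_j}$. Let $T$ be the image of $T_0$ under $x\mapsto z$. The indices in $S$ and those in $S^c$ each contribute at most $\sqrt2/3$ to $\sum z_{j,\zeta}$, so $T\subset\Delta$. Also $F(z)=\Re(Ax)/(3\sqrt s)$, so we may take $R^2=m(1+Y)/s$.

\medskip\noindent\emph{The entropy bound.}
This is the step in which $L$ enters. We first show that
\begin{equation}\label{eq:prior}
\sum_{j=1}^N\alpha_jp_je^{-2L/\alpha_j}\le4\alpha_1 .
\end{equation}
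Consider a nonempty group $G_n=\{j:2^n\le\alpha_j<2^{n+1}\}$ with largest index $l$. Then
\[
\sum_{j\in G_n}p_j\le W_l/s\le e^{\beta_l}\le e^{L/\alpha_l}\le e^{L/2^n},
\]
while $e^{-2L/\alpha_j}\le e^{-L/2^n}$ on $G_n$. So $G_n$ contributes at most $2^{n+1}$. Summing over $2^n\le\alpha_1$ gives \eqref{eq:prior}.

Now $\phi(z,\pi_j)\le z^2/p_j+z\log(p_j/\pi_j)+\pi_j$ for $z\ge0$, and $\kappa_j^2z_{j,\zeta}^2/p_j=x_{j,\zeta}^2/9$. Using \eqref{eq:prior} and $\sum_{j\in S}p_j\le1$, we find for $z\in T$ that
\[
D(z,\pi)\le\frac{\alpha_1}9+2\kappa^2L+4(\alpha_1+4\alpha_1)\le B:=21\alpha_1+2\kappa^2L .
\]

\medskip\noindent\emph{Expectation and deviation.}
The same construction applies to the imaginary part of $Ax$. By symmetrization, Proposition \ref{prop:rad} (conditionally on the sampling points) and \eqref{eq:r},
\[
\E Y\le\frac2m\,\E\sup_{x\in T_0}\Big|\sum_i\epsilon_i|(Ax)_i|^2\Big|\le\frac{Cs\sqrt B}m\,\E(R+r)\le C\sqrt{\frac{sB}m}\,\sqrt{1+\E Y}.
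\]
The assumption on $m$ therefore gives $\E Y\le\delta/4$.

We finish with Talagrand's inequality \cite{Bousquet}. Consider a countable family of centered real functions $g$ with $|g|\le K$ and variance at most $\sigma^2$, and let $Y=\sup_g|\frac1m\sum_ig(t_i)|$. Then, with probability at least $1-\gamma$,
\[
Y\le2\E Y+C\sigma\sqrt{\log(1/\gamma)/m}+CK\log(1/\gamma)/m .
\]
Take $g=|\sum_jx_j\psi_j|^2-\|x\|_2^2$ with $x$ in a countable dense subset of $T_0$. Since $\|x\|_{\omega,1}\le2\sqrt s$, we may use $K=\sigma^2=4s$. This gives $Y\le\delta$.
\end{proof}

\section{Main interpolation estimates}

\subsection{Proof of Theorem \ref{thm:uniform}}

From \eqref{eq:L} we have $L(\omega,16s)\le4L(\omega,s)$. Apply Theorem \ref{thm:general} at order $16s$ with $S=\emptyset$, $\kappa=1$ and $\delta=1/2$. With probability at least $1-\gamma$,
\begin{equation}\label{eq:cone}
\|h\|_2^2\le\frac2m\|Ah\|_2^2\qquad\text{whenever}\quad\|h\|_{\omega,1}\le4\sqrt s\|h\|_2 .
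\end{equation}
The rest is the usual null space argument. Let $h=x^\sharp-x$, and let $S_0$ attain $\sigma=\sigma_s(f)_{\omega,1}$. From $\|x^\sharp\|_{\omega,1}\le\|x\|_{\omega,1}$ and the triangle inequality,
\begin{equation}\label{eq:h}
\|h\|_{\omega,1}\le2\|h_{S_0}\|_{\omega,1}+2\sigma\le2\sqrt s\|h\|_2+2\sigma .
\end{equation}
If \eqref{eq:cone} applies to $h$, then $\|Ah\|_2\le2\eta$ gives $\|h\|_2\le3\eta/\sqrt m$. If it does not, then \eqref{eq:h} gives $\|h\|_2\le\sigma/\sqrt s$. This proves the $L_2$ bound. Inserting it into \eqref{eq:h} proves the other bound. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

The following lemma is a variant of the argument in \cite{BLLMR}. It gives a smaller probability, but holds in the whole range of parameters that we need.

\begin{lemma}\label{lem:empty}
Let $k\ge1$ and $a\ge16$ be integers, and draw $M\le2^kka/24$ independent uniform points from $\F_2^{k+a}$. With probability at least $(2^{k/4}+\frac12)^{-1}$, some affine subspace of codimension $k$ contains none of them.
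\end{lemma}

\begin{proof}
Let $X$ count the affine subspaces of codimension $k$ that contain no point. Since $\P(X>0)\ge(\E X)^2/\E X^2$, it suffices to bound $\E X^2/(\E X)^2$. This is the average, over independent uniformly chosen such subspaces $U,U'$, of
\[
\Gamma=\frac{\P(U\text{ and }U'\text{ contain no point})}{(1-2^{-k})^{2M}} .
\]
The linear forms that are constant on $U$ make up a $k$-dimensional space, and likewise for $U'$. Let $q$ be the dimension of the intersection of these two spaces. Then $U\cap U'$ has measure at most $2^{q-2k}$, so
\[
\Gamma\le\exp\big(4M2^{-2k}(2^q-1)\big)\le2^{\,ka2^{-k}(2^q-1)/4}.
\]
A $k$-dimensional space has at most $4\cdot2^{q(k-q)}$ subspaces of dimension $q$. Each of them lies in a random $k$-dimensional space with probability at most $2^{-qa}$. So a given value of $q$ has probability at most $4\cdot2^{-q(a-k+q)}$.

If $q=0$ or $k-q>a/2$, then $\Gamma\le2^{k/4}$, because $a2^{-a/2}\le1$. Any other value of $q$ has probability at most $4\cdot2^{-qa/2}$, and the inequality $2^q-1\le2^kq/k$ gives $\Gamma\le2^{qa/4}$. These values contribute at most $4\sum_{q\ge1}2^{-qa/4}\le\frac12$ to the average.
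\end{proof}

\noindent\emph{The system.}
Fix an index $j$ with $W_j\ge s$. For $l\le j$ let $K_l$ be the largest power of two not exceeding $\omega_l^2$. Put
\[
K=K_j,\qquad k=\Big\lfloor\log_2\frac s{2K}\Big\rfloor\ge1,\qquad a=\Big\lfloor\log_2\frac{W_j}s\Big\rfloor\ge0 .
\]
These definitions give
\begin{equation}\label{eq:ka}
s/4<2^kK\le s/2,\qquad\alpha_j\le4k,\qquad\beta_j\le a+2 .
\end{equation}
Each of $K_j,K_{j-1},\dots,K_1$ divides its predecessors, so their partial sums skip no multiple of $K$. Their total exceeds $W_j/2\ge2^{k+a}K$. We can thus form disjoint index sets $B_\xi$, $\xi\in\F_2^{k+a}$, with $\sum_{l\in B_\xi}K_l=K$, and hence $\omega(B_\xi)\le2K$. For each $\xi$, partition $\Z_K$ into sets $E_l$ of size $K_l$, $l\in B_\xi$.

On $\F_2^{k+a}\times\Z_K\times\Z_{N+1}$ with the uniform measure, define
\[
\psi_l(u,v,w)=(-1)^{\xi\cdot u}\,K_l^{-1/2}\sum_{n\in E_l}e^{2\pi\mathrm inv/K}\qquad(l\in B_\xi).
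\]
For all remaining $l\le N$ put $\psi_l(u,v,w)=e^{2\pi\mathrm ilw/(N+1)}$. Different functions use disjoint sets of characters, so the system is orthonormal. Also $\|\psi_l\|_\infty\le\omega_l$, and
\[
\sum_{l\in B_\xi}\sqrt{K_l}\,\psi_l=K(-1)^{\xi\cdot u}\,\mathbf 1_{\{v=0\}}.
\]
The indicator of an affine subspace $U$ of codimension $k$ is a combination of $2^k$ characters. So the indicator of $\widetilde U=U\times\{0\}\times\Z_{N+1}$ has an expansion whose support has weighted size at most $2^{k+1}K\le s$. It remains to find a set $\widetilde U$ that contains no sampling point.

\medskip\noindent\emph{Case 1: $L\le36\log(1/\gamma)$.}
Use the system with $j=N$, and fix any $U$. The measure of $\widetilde U$ is $2^{-k}/K\le\min\{1/2,4/s\}$. It is missed with probability at least $e^{-8m/s}$. This exceeds $\gamma$ if $c$ is small enough.

\medskip\noindent\emph{Case 2: $L>36\log(1/\gamma)$.}
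Let $j$ attain the maximum in \eqref{eq:L}. As $\gamma\le\omega_1^2/s\le1/4$, we have $\alpha_j\le\alpha_1\le2\log(1/\gamma)$, and so $\beta_j>18$. Thus $W_j\ge s$, and the system built from $j$ has $a\ge16$.

Let $M$ be the number of sampling points with $v=0$. By Markov's inequality, $M\le10m/K$ with probability at least $9/10$. For small $c$, this implies $M\le2^kka/24$ by \eqref{eq:ka}. Given $M$, the $u$-coordinates of these points are independent and uniform. By Lemma \ref{lem:empty}, some $\widetilde U$ is missed with probability at least
\[
\frac{9/10}{2^{k/4}+1/2}>2^{-k}\ge\frac{2K}s\ge\frac{\omega_1^2}s\ge\gamma .
\]
This proves the theorem. \qed

\begin{remark}
Let $s\ge4\omega_N^2$, and suppose that the maximum in \eqref{eq:L} is attained at an index with $W_j\ge s$. This holds for constant weights with $W_N\ge s$. Then the product $\delta^{-2}sL$ in Theorem \ref{thm:rip} is also sharp as $\delta\to0$. Indeed, in the system above there are at least $2^{k(a+1)}$ functions $\mathbf 1_{\widetilde U}/\nu(\widetilde U)$. Each is the square of a normalized weighted $s$-sparse expansion, and their mutual $L_2$ distances are at least $\sqrt s/2$. The central limit theorem, Sudakov's minoration and \eqref{eq:ka} give $\liminf_{m\to\infty}\sqrt m\,\E\delta_{\omega,s}\ge c\sqrt{sL}$.
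\end{remark}

\subsection{Proof of Theorem \ref{thm:fixed}}

We compare $z^\lambda$ with the solution that infinitely many samples would produce, namely the soft thresholded vector
\[
x^\lambda_j=\sgn(x_j)\,(|x_j|-\lambda\omega_j)_+,\qquad j\in\Lambda_0 .
\]
The difference turns out to lie in the cone of Theorem \ref{thm:general} with
\[
\kappa=1/\sqrt{\log(esN)},
\]
and the factor $\kappa^2$ cancels one of the two logarithms in $L$.

\medskip\noindent\emph{Step 1: the residual.}
Let $r^\lambda=f-\sum_{j\in\Lambda_0}x_j^\lambda\psi_j$. Its coefficients have modulus $\min\{|x_j|,\lambda\omega_j\}$ on $\Lambda_0$ and $|x_j|$ elsewhere. Put
\[
\lambda_*=\min\big\{\sigma_s(f)_{\omega,2}/\sqrt s,\ \sigma_s(f)_{\omega,1}/s\big\}.
\]
We claim that
\begin{equation}\label{eq:res}
\|r^{\lambda_*}\|_{L_2}^2\le2s\lambda_*^2,\qquad\|r^{\lambda_*}\|_{\omega,1}\le s\lambda_*+\sigma_s(f)_{\omega,1}.
\end{equation}
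Any set $S_0$ with $\omega(S_0)\le s$ lies in $\Lambda_0$. It contributes at most $s\lambda_*^2$ to the first quantity and at most $s\lambda_*$ to the second. This proves the second inequality, and also the first when $\lambda_*=\sigma_s(f)_{\omega,2}/\sqrt s$. In the other case, choose $S_0$ with $\|x_{S_0^c}\|_{\omega,1}=s\lambda_*$. For $j\notin\Lambda_0$ we then have $|x_j|\le s\lambda_*/\omega_j\le\lambda_*\omega_j$. So $S_0^c$ contributes at most $\sum_{j\notin S_0}\lambda_*\omega_j|x_j|=s\lambda_*^2$, and \eqref{eq:res} follows.

Define the deterministic set $S=\{j\in\Lambda_0:|x_j|>\lambda_*\omega_j/2\}$, and let $g=f-\sum_{j\in S}x_j\psi_j$. By \eqref{eq:res}, or directly if $\lambda_*=0$,
\begin{equation}\label{eq:S}
\omega(S)\le8s,\qquad\|g\|_{L_2}^2\le2s\lambda_*^2 .
\end{equation}

Order $S$ by nonincreasing $|x_j|/\omega_j$. In this order, cut $[0,\omega(S)]$ into consecutive intervals $H_j$ of length $\omega_j^2$. For $0\le u\le\omega(S)$ set
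\[
G_u=\sum_{j\in S}\frac{|H_j\cap[0,u]|}{\omega_j}\,\sgn(x_j)\,\psi_j .
\]
Then
\begin{equation}\label{eq:G}
\|G_u-G_v\|_\infty\le|u-v|,\qquad\|G_u-G_v\|_{L_2}^2\le|u-v| .
\end{equation}
From now on, $\lambda$ is positive and at least $\lambda_*$. We have
\[
\min\{|x_j|,\lambda\omega_j\}=\lambda\omega_j\int_0^1\mathbf 1_{\{|x_j|/\omega_j>\lambda\tau\}}\,d\tau ,
\]
and for each $\tau$ the indicator selects an initial segment of $S$. Therefore
\begin{equation}\label{eq:conv}
r^\lambda\in g+\lambda\operatorname{conv}\{G_u:0\le u\le\omega(S)\}.
\end{equation}

\medskip\noindent\emph{Step 2: empirical coefficients of the residual.}
For $G\in L_2$ and $j\in\Lambda_0$ let
\[
e(G)_j=\frac1m\sum_{i=1}^mG(t_i)\overline{\psi_j(t_i)}-\langle G,\psi_j\rangle .
\]
We show that with probability at least $19/20$, simultaneously for all such $\lambda$,
\begin{equation}\label{eq:e}
\max_{j\in\Lambda_0}\frac{|e(r^\lambda)_j|}{\omega_j}\le\frac\lambda4,\qquad\|e(r^\lambda)_S\|_2\le\frac{\kappa\lambda\sqrt s}4 .
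\end{equation}

Consider $g$ first. Symmetrization and the subgaussian maximal inequality give the first estimate below, and a variance computation gives the second:
\begin{equation}\label{eq:eg}
\E\max_j\frac{|e(g)_j|}{\omega_j}\le C\|g\|_{L_2}\sqrt{\frac{\log(eN)}m}\le\frac{C\lambda_*}{\sqrt{c_0}},\qquad
\E\|e(g)_S\|_2\le\|g\|_{L_2}\sqrt{\frac{\omega(S)}m}\le\frac{4s\lambda_*}{\sqrt m}.
\end{equation}

Next consider $G_u$. The function $G_u\overline{\psi_j}/\omega_j$ has supremum and variance at most $8s$. Since $G_u$ is piecewise linear in $u$, it suffices to check the at most $8s$ right endpoints of the $H_j$. Bernstein's inequality and a union bound yield
\begin{equation}\label{eq:eG1}
\P\Big(\sup_u\max_j\frac{|e(G_u)_j|}{\omega_j}>\frac18\Big)\le32sNe^{-cm/s}.
\end{equation}
The vector $e(G_u-G_v)_S$ is the average of $m$ independent copies of a centered vector $V$. By \eqref{eq:S} and \eqref{eq:G}, $\E\|V\|_2^2\le8s|u-v|$ and $\E\|V\|_2^4\le Cs^2|u-v|^3$. Expanding the fourth power and using $|u-v|\le8s\le m$, we get
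\[
\E\|e(G_u-G_v)_S\|_2^4\le\frac{\E\|V\|_2^4}{m^3}+\frac{3(\E\|V\|_2^2)^2}{m^2}\le C\Big(\frac{s|u-v|}m\Big)^2 .
\]
Cut $[0,\omega(S)]$ into $2^n$ equal intervals. The largest increment of $u\mapsto e(G_u)_S$ across one of them has expected norm at most $C2^{n/4}2^{-n/2}s/\sqrt m$. This map is continuous and vanishes at $0$. Expanding $u/\omega(S)$ in binary and summing over $n\ge0$ gives
\begin{equation}\label{eq:eG2}
\E\sup_u\|e(G_u)_S\|_2\le Cs/\sqrt m .
\end{equation}
Finally, $s/\sqrt m\le\kappa\sqrt{s/c_0}$. For large $c_0$, \eqref{eq:e} follows from \eqref{eq:conv}, \eqref{eq:eg}--\eqref{eq:eG2} and Markov's inequality.

\medskip\noindent\emph{Step 3: the penalized program.}
Apply Theorem \ref{thm:general} on $\Lambda_0$ at order $8s$, with the set $S$, $\delta=1/2$ and $\gamma=1/20$. By \eqref{eq:Lbounds}, $\kappa^2L+\alpha_1+\beta_N\le C\log(esN)$ at this order, so $m$ is large enough. With probability at least $9/10$ we thus have both \eqref{eq:e} and
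\begin{equation}\label{eq:weak}
\frac1m\|Ah\|_2^2\ge\frac12\|h\|_2^2\qquad\text{whenever}\quad\|h_{S^c}\|_{\omega,1}\le\kappa\sqrt s\|h\|_2 .
\end{equation}
We work on this event.

Let $h=z^\lambda-x^\lambda$. Comparing the values of \eqref{eq:lasso} at $z^\lambda$ and $x^\lambda$ gives
\[
\frac{\|Ah\|_2^2}{2m}+\sum_{j\in\Lambda_0}\Big[\lambda\omega_j\big(|x^\lambda_j+h_j|-|x_j^\lambda|\big)-\Re\big((x_j-x_j^\lambda)\overline{h_j}\big)\Big]\le\Re\sum_{j\in\Lambda_0}e(r^\lambda)_j\overline{h_j}.
\]
Every bracket is nonnegative, because $x_j-x^\lambda_j$ is a subgradient of $\lambda\omega_j|\cdot|$ at $x_j^\lambda$. For $j\notin S$ we have $x^\lambda_j=0$ and $|x_j|\le\lambda\omega_j/2$, so the bracket is at least $\lambda\omega_j|h_j|/2$. With \eqref{eq:e} we arrive at
\[
\frac{\|Ah\|_2^2}{2m}+\frac\lambda4\|h_{S^c}\|_{\omega,1}\le\frac{\kappa\lambda\sqrt s}4\|h\|_2 .
\]
The second term on the left shows that \eqref{eq:weak} applies to $h$. The first term then gives $\|h\|_2\le\kappa\lambda\sqrt s$. Also $\|h\|_{\omega,1}\le(\sqrt8+1)\sqrt s\|h\|_2$. Hence
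\begin{equation}\label{eq:close}
\|z^\lambda-x^\lambda\|_*\le4\lambda .
\end{equation}

\medskip\noindent\emph{Step 4: the choice of $\lambda$.}
For $\mu'\ge\mu\ge\lambda_*$, the vector $x^\mu-x^{\mu'}$ is supported in $S$, and its entries have modulus at most $\mu'\omega_j$. So $\|x^\mu-x^{\mu'}\|_*\le8\mu'$. Together with \eqref{eq:close}, this shows that every $\lambda\in2^{\Z}$ with $\lambda\ge\lambda_*$ is admissible. For such $\lambda$,
\[
\|x^\sharp-x^{\lambda_*}\|_*\le\|x^\sharp-z^\lambda\|_*+\|z^\lambda-x^\lambda\|_*+\|x^\lambda-x^{\lambda_*}\|_*\le(16+4+8)\lambda .
\]
Choose $\lambda<2\lambda_*$, or let $\lambda\to0$ if $\lambda_*=0$. We obtain
\begin{equation}\label{eq:final}
\|x^\sharp-x^{\lambda_*}\|_*\le56\lambda_* .
\end{equation}
By \eqref{eq:res}, it follows that $\|f-f^\sharp\|_{L_2}\le58\sqrt s\,\lambda_*$ and $\|f-f^\sharp\|_{\omega,1}\le57s\lambda_*+\sigma_s(f)_{\omega,1}$. The definition of $\lambda_*$ gives both assertions. \qed

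\begin{remark}\label{rem:boost}
Run the method on $\lceil C\log(2/\gamma)\rceil$ independent sets of samples. By Hoeffding's inequality, more than half of the outputs satisfy \eqref{eq:final} with probability at least $1-\gamma$. Among the $\|\cdot\|_*$-balls that are centered at an output and contain more than half of the outputs, take a smallest one and return its center. The radius is at most $112\lambda_*$, and the ball contains an output satisfying \eqref{eq:final}. So the center is within $168\lambda_*$ of $x^{\lambda_*}$, and both error bounds hold with $170$ in place of $58$.
\end{remark}

\end{document}
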